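\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Xe}{\mathcal{X}^\eps_0(\Om)}
\newcommand{\Xp}{\mathcal{X}_\#(Y)}
\newcommand{\Te}{\mathcal{T}_\eps}
\newcommand{\Tb}{\mathcal{T}^b_\eps}
\newcommand{\Me}{\mathcal{M}_\eps}
\newcommand{\gB}{\nabla^{B}}
\newcommand{\LB}{\Delta^{\!B}}
\newcommand{\Ei}{E_{\mathrm{int}}}
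\newcommand{\Eo}{E_{\mathrm{out}}}
\newcommand{\li}{\lambda_{\mathrm{int}}}
\newcommand{\lo}{\lambda_{\mathrm{out}}}
\newcommand{\uz}{\overline u_0}
\newcommand{\LH}{L^2(0,T;H^1_0(\Om))}

\begin{document}

\title[Homogenization with a Laplace--Beltrami interface condition]
{A short proof of homogenization for electrical conduction with a Laplace--Beltrami interface condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amar, Andreucci, Gianni and Timofte showed that a periodic conductor whose interfaces obey a pseudo-parabolic Laplace--Beltrami law is described, in the limit of small period, by an equation with memory. We derive their theorem from one monotonicity inequality for the time-integrated problem. Three choices of the comparison function give the corrector, the homogenized equation and the uniqueness of its solution. The proof needs no compactness theorem for unfolded gradients and no theory of equations with memory, and it treats connected and disconnected inclusions together.

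\medskip
\noindent\textsc{AMS-MSC:} 35B27, 35K70, 74Q10
\end{abstract}

\maketitle

\section{Introduction}

When the conducting phases of a composite are separated by a thin coating of very high permittivity, a displacement current flows along the coating. If the coating is modelled as a surface, the potential is continuous across it, and the jump of the normal current is balanced by the Laplace--Beltrami operator applied to the time derivative of the potential. This model was derived and homogenized by Amar, Andreucci, Gianni and Timofte \cite{AAGT}. Their main result \cite[Theorem 2.15]{AAGT} identifies the macroscopic equation, which contains a memory term, and expresses the corrector through three cell functions. Memory of a similar origin is known in viscoelasticity \cite{FS} and for pseudo-parabolic systems in the bulk \cite{PSY}.

The proof in \cite{AAGT} has several stages. The microscopic and cell problems are solved by the fixed point theory of \cite{AAGTwp}. Two compactness theorems, one in the bulk \cite{CDG} and one on the interface \cite{AG}, give the form of the limits of the unfolded gradients. These limits satisfy a two-scale problem, which is shown to have at most one solution and is then decoupled, with a separate discussion of the initial values in each geometry. Finally, uniqueness for the macroscopic problem rests on a study of the homogenized matrices and on results for equations with memory proved elsewhere (see \cite[Remark 4.12]{AAGT} and \cite{AABG,AAGTmem}). We know of no other proof. For the related heat conduction model, Amar and Gianni \cite{AGerr} compare the solution directly with its asymptotic expansion, using second-order correctors and a smooth solution of the limit problem.

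Here we integrate the equation once in time and compare $u_\eps$ with the first-order expansion of an \emph{arbitrary} function $\phi$. The cell functions assign to $\phi$ a corrected gradient $Z_\phi$ and an averaged flux $J_\phi$, and the homogenized problem, including its initial condition, reads $\Div J_\phi=0$. If $u$ is a weak limit of $u_\eps$, an energy estimate gives
\[
c\,\limsup_{\eps\to0}\|\Te(Du_\eps)-Z_\phi\|_*^2
\le 2\int_0^T\!\!\int_\Om (T-t)\,J_\phi\cdot\nabla(\phi-u)\di x\di t ,
\]
where $c>0$, $\Te(Du_\eps)$ is the pair of unfolded bulk and surface gradients, and $\|\cdot\|_*$ is a norm. The choice $\phi=u$ identifies the limits of both gradients, already in factorized form. The choice $\phi=u+\delta v$ shows that $u$ solves the homogenized problem. Taking for $\phi$ any other solution proves uniqueness. Thus this inequality replaces all the stages above except the first, which we reduce to a linear ordinary differential equation. Apart from basic facts on Hilbert and Sobolev spaces, we use only the Poincar\'e inequality and the trace theorem.

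The statement, the cell problems and the form of the corrector are those of \cite{AAGT}, and our tools are classical. Combining oscillating test functions with Minty's argument \cite{Minty} is Tartar's method for monotone operators \cite{Tartar}; see \cite{DMD} for its use in corrector results. Lemma \ref{l:divcurl} is a periodic form of the div--curl lemma of Murat and Tartar. Treating bulk and interface as a single measure follows \cite{BF,Zhikov}, and factoring out the kernel of a degenerate evolution equation is standard \cite{Showalter}. Our contribution is to apply these ideas to the time-integrated problem, where one inequality yields the whole theorem.

Section \ref{s:prel} fixes the notation and states the theorem. In Section \ref{s:cell} we solve the microscopic and cell problems and compute the averaged flux. Section \ref{s:hom} contains the inequality and the proof of the theorem.

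\section{Preliminaries}\label{s:prel}

We fix $T>0$ and write $\Om_T=\Om\times(0,T)$. Convolution in time is $(f*g)(t)=\int_0^tf(t-\tau)g(\tau)\di\tau$, so that $1*g$ is the primitive of $g$ vanishing at $0$. A repeated index $j$ in a product is summed from $1$ to $N$. Constants denoted by $\gamma$ do not depend on $\eps$.

\subsection{Laplace--Beltrami derivatives}
On a closed hypersurface $S$ with unit normal $n$, the tangential gradient is $\gB v=\nabla v-(n\cdot\nabla v)n$. For $v\in H^1(S)$, the Laplace--Beltrami operator is defined by $\langle-\LB v,\psi\rangle=\int_S\gB v\cdot\gB\psi\di\sigma$.

\subsection{Geometrical setting}
The setting is that of \cite[Section 2.2]{AAGT}. Let $N\ge3$, $Y=(0,1)^N$, and let $E\subset\R^N$ be a smooth $\ZZ^N$-periodic open set. The two phases are $\Ei=E\cap Y$ and $\Eo=Y\setminus\overline E$, the latter being connected. The interface $\Ga=\partial E\cap\overline Y$ meets $\partial Y$ in a set of zero area. We regard it as a closed hypersurface of the torus $\R^N/\ZZ^N$, with components $\Ga_1,\dots,\Ga_m$.

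A smooth bounded domain $\Om$ is split as $\Om^\eps_{\rm int}\cup\Ga^\eps\cup\Om^\eps_{\rm out}$ according to the pattern $\eps E$, with an adjustment near $\partial\Om$. In the \emph{connected/disconnected case}, $\overline{\Ei}\subset Y$ and the inclusions are removed from the cells meeting $\partial\Om$. In the \emph{connected/connected case}, both phases and $\Ga$ are connected, and $\Ga^\eps$ is closed off in a regular way inside a boundary layer of width $O(\eps)$. We use only three properties, common to both cases.
\begin{itemize}
\item[(G1)] In the torus, each $\Ga_i$ is the whole boundary of a component of the inner phase.
\item[(G2)] $\Ga^\eps$ is a closed Lipschitz hypersurface contained in $\Om$. At distance greater than $\gamma\eps$ from $\partial\Om$, the sets $\Om^\eps_{\rm int}$ and $\Ga^\eps$ coincide with $\eps E$ and $\eps\partial E$.
\item[(G3)] $\eps\int_{\Ga^\eps}v^2\di\sigma\le\gamma\int_\Om(v^2+\eps^2|\nabla v|^2)\di x$ for all $v\in H^1(\Om)$.
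\end{itemize}
Property (G3) is the trace inequality, rescaled to sets of size $\eps$ and summed. In the boundary layer, regularity is understood to be uniform on the scale $\eps$, as it is in the bound for the initial energy in \cite[Remark 4.2]{AAGT}.

The unit normals $\nu$ to $\Ga$ and $\nu_\eps$ to $\Ga^\eps$ point into the outer phase, and $[v]=v^{\rm out}-v^{\rm int}$. To handle bulk and interface together we use the measures
\[
\di\mu=\di y+\di\sigma|_{\Ga}\quad\text{on }Y,\qquad
\di\mu_\eps=\di x+\eps\di\sigma|_{\Ga^\eps}\quad\text{on }\Om .
\]
An element of $L^2(\mu)$ or $L^2(\mu_\eps)$, scalar or vector valued, is a pair made of a bulk part and a surface part. In particular, we write $Dv=(\nabla v,\gB v)$.

\subsection{The unfolding operator}
Let $\widehat\Om_\eps$ be the union of the cells $\eps(k+Y)$, $k\in\ZZ^N$, contained in $\Om$. For $x$ in such a cell, let $\Me h(x)$ be the Lebesgue average of $h$ over the cell, and set, as in \cite{CDG},
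\[
\Te h(x,y,t)=h(\eps k+\eps y,t).
\]
For $x\notin\widehat\Om_\eps$ set $\Te h=0$. The same formula with $y\in\Ga$ defines the boundary unfolding $\Tb h$ of a function given on $\Ga^\eps$ and extended by zero. On a pair, $\Te$ acts part by part, so that $\Te(Dv)=(\Te\nabla v,\Tb\gB v)$. A change of variables in each cell gives
\begin{equation}\label{e:unf}
\|\Te h\|_{\HH}\le\|h\|_{L^2(0,T;L^2(\mu_\eps))},\qquad \HH:=L^2(\Om_T;L^2(\mu)).
\end{equation}

For a $Y$-periodic $g$ we write $g^\eps(x)=g(x/\eps)$. If $U\subset\widehat\Om_\eps$ is a union of cells not affected by the adjustment near $\partial\Om$, then
\begin{equation}\label{e:scale}
\|g^\eps\|_{L^2(U,\mu_\eps)}\le|\Om|^{1/2}\|g\|_{L^2(\mu)},\qquad
\|h-\Me h\|_{L^2(U,\mu_\eps)}\le\gamma\eps\|\nabla h\|_{L^2(\Om)} .
\end{equation}
The first bound is again a change of variables. The second follows by scaling from the Poincar\'e and trace inequalities in $Y$.

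\subsection{Setting of the problem}
Let $\li,\lo,\alpha>0$. The functions $\lambda$ on $Y$ and $\lambda^\eps$ on $\Om$ equal $\li$ in the inner phase and $\lo$ in the outer one. The microscopic problem is
\begin{equation}\label{e:micro}
\begin{aligned}
&-\Div(\lambda^\eps\nabla u_\eps)=0 &&\text{in }(\Om\setminus\Ga^\eps)\times(0,T),\\
&[u_\eps]=0,\quad-\eps\alpha\LB u_{\eps t}=[\lambda^\eps\nabla u_\eps\cdot\nu_\eps] &&\text{on }\Ga^\eps\times(0,T),\\
&u_\eps=0 &&\text{on }\partial\Om\times(0,T),\\
&\gB u_\eps(\cdot,0)=\gB\uz &&\text{on }\Ga^\eps .
\end{aligned}
\end{equation}
On $\Xe=\{v\in H^1_0(\Om):v|_{\Ga^\eps}\in H^1(\Ga^\eps)\}$ consider the forms
\[
a_\eps(v,\psi)=\int_\Om\lambda^\eps\nabla v\cdot\nabla\psi\di x,\qquad
b_\eps(v,\psi)=\eps\alpha\int_{\Ga^\eps}\gB v\cdot\gB\psi\di\sigma .
\]

\begin{defin}\label{d:weak}
A weak solution of \eqref{e:micro} is a function $u_\eps\in L^2(0,T;\Xe)$ such that
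\[
\int_0^T\big(a_\eps(u_\eps,\Phi)-b_\eps(u_\eps,\Phi_t)\big)\di t=b_\eps(\uz,\Phi(0))
\]
for all smooth $\Phi$ which are compactly supported in $x\in\Om$ and vanish at $t=T$.
\end{defin}

The cell functions take values in
\[
\Xp=\Big\{v\in H^1_\#(Y):\ v|_\Ga\in H^1(\Ga),\ \int_Yv\di y=0\Big\},
\]
where $\#$ denotes periodicity. We identify this space with periodic functions modulo constants. The corresponding forms are
\[
a(v,\psi)=\int_Y\lambda\nabla_yv\cdot\nabla_y\psi\di y,\qquad
b(v,\psi)=\alpha\int_\Ga\gB_yv\cdot\gB_y\psi\di\sigma ,
\]
and they make sense also for the coordinate functions $y_j$. The first cell function $\chi_0^j\in\Xp$ is defined, with $p_j=y_j+\chi_0^j$, by
\begin{equation}\label{e:chi0}
\begin{gathered}
\Div_y(\lambda\nabla_yp_j)=0\ \text{ in }\Ei\cup\Eo,\qquad \LB_yp_j=0\ \text{ on }\Ga,\\
\int_{\Ga_i}(\nabla_y\chi_0^j)^{\rm out}\cdot\nu\di\sigma=0,\qquad i=1,\dots,m .
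\end{gathered}
\end{equation}
The other two are weak solutions $z\in L^2(0,T;\Xp)$ of
\begin{equation}\label{e:cell}
\begin{aligned}
&-\Div_y(\lambda\nabla_yz)=0&&\text{in }(\Ei\cup\Eo)\times(0,T),\\
&-\alpha\LB_yz_t=[\lambda\nabla_yz\cdot\nu]&&\text{on }\Ga\times(0,T),\\
&\gB_yz(\cdot,0)=\gB_yz_0&&\text{on }\Ga,
\end{aligned}
\end{equation}
understood as in Definition \ref{d:weak}, with the forms $a,b$ and periodic test functions. Namely, $W(x,\cdot,\cdot)$ is the solution with datum $z_0=-\chi_0^j\,\partial_j\uz(x)$, and $\chi_1^j$ is the solution with datum $z_0=v_j$, where
\begin{equation}\label{e:vj}
-\alpha\LB_yv_j=[\lambda\nabla_yp_j\cdot\nu]\quad\text{on }\Ga .
\end{equation}
Let $\lambda_0=\int_Y\lambda\di y$. The homogenized matrices, given column by column, and the source are
\begin{equation}\label{e:coeff}
\begin{aligned}
A^0e_j&=\int_Y\lambda\nabla_y\chi_0^j\di y+\alpha\int_\Ga\gB_y\chi_1^j(y,0)\di\sigma,\\
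B^0(t)e_j&=\int_Y\lambda\nabla_y\chi_1^j(y,t)\di y+\alpha\int_\Ga\gB_y\chi_{1t}^j(y,t)\di\sigma,\\
C^0e_j&=\alpha\int_\Ga\gB_y(y_j+\chi_0^j)\di\sigma,\\
F&=\Div\Big(\int_Y\lambda\nabla_yW\di y+\alpha\int_\Ga\gB_yW_t\di\sigma\Big).
\end{aligned}
\end{equation}
The homogenized problem is
\begin{equation}\label{e:hom}
\begin{aligned}
&-\Div\big(C^0\nabla u_t+(\lambda_0I+A^0)\nabla u+B^0*\nabla u\big)=F&&\text{in }\Om_T,\\
&u=0&&\text{on }\partial\Om\times(0,T),\\
&\Div(C^0\nabla u(\cdot,0))=\Div(C^0\nabla\uz)&&\text{in }\Om .
\end{aligned}
\end{equation}
As in \cite{AAGT}, a weak solution of it is a function $u\in\LH$ such that, for all $\Phi$ as in Definition \ref{d:weak},
\begin{multline}\label{e:homweak}
\int_{\Om_T}\Big(-C^0\nabla u\cdot\nabla\Phi_t+\big((\lambda_0I+A^0)\nabla u+B^0*\nabla u\big)\cdot\nabla\Phi\Big)\di x\di t\\
=\int_{\Om_T}F\Phi\di x\di t+\int_\Om C^0\nabla\uz\cdot\nabla\Phi(0)\di x .
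\end{multline}

We can now state the result.

\begin{thm}[{\cite[Theorem 2.15]{AAGT}}]\label{t:main}
Let $\uz\in H^1_0(\Om)\cap H^2(\Om)$. In both geometries, the functions $u_\eps$, $\chi_0^j$, $\chi_1^j$, $W$ exist and are unique, and \eqref{e:hom} has exactly one weak solution $u$. The corrector
\begin{equation}\label{e:corr}
w(x,y,t)=\chi_0^j(y)\partial_ju(x,t)+\int_0^t\chi_1^j(y,t-\tau)\partial_ju(x,\tau)\di\tau+W(x,y,t)
\end{equation}
belongs to $L^2(\Om_T;\Xp)$ and, as $\eps\to0$,
\begin{alignat}2
u_\eps&\rightharpoonup u&\qquad&\text{in }\LH,\label{e:c1}\\
\Te u_\eps&\rightharpoonup u&&\text{in }L^2(\Om_T\times Y),\label{e:c2}\\
\Te\nabla u_\eps&\rightharpoonup\nabla u+\nabla_yw&&\text{in }L^2(\Om_T\times Y),\label{e:c3}\\
\Tb\gB u_\eps&\rightharpoonup(I-\nu\otimes\nu)\nabla u+\gB_yw&&\text{in }L^2(\Om_T\times\Ga).\label{e:c4}
\end{alignat}
\end{thm}

\section{The time-integrated problems}\label{s:cell}

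\subsection{Existence and uniqueness}
Problems \eqref{e:micro} and \eqref{e:cell} have the same structure. In this subsection, $(X,a,b,S)$ stands for either $(\Xe,a_\eps,b_\eps,\Ga^\eps)$, with $\eps$ fixed, or $(\Xp,a,b,\Ga)$. Then $X$ is a Hilbert space with scalar product $a+b$, and the trace theorem provides a bounded lifting $H^1(S)\to X$.

Smooth test functions are dense in $X$. Indeed, given $v\in X$, subtract a test function whose trace is close to that of $v$ in $H^1(S)$, and then subtract the lifting of the small remaining trace. What is left has zero trace on $S$, so it is a limit of test functions vanishing near $S$. Consequently, the weak formulation with datum $z_0\in X$ is equivalent to
\begin{equation}\label{e:int}
L(z,\psi):=b(z,\psi)+a(1*z,\psi)=b(z_0,\psi)\qquad\text{for all }\psi\in X,\text{ for a.e. }t .
\end{equation}
To see this, take $\Phi=\psi\int_t^T\theta(\tau)\di\tau$ with $\psi,\theta$ smooth in one direction, and $\psi=-\Phi_t(t)$ in the other. In the microscopic case we write $L_\eps$ for $L$.

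Let $\NN\subset X$ be the kernel of $b$, that is, the closed subspace of functions which are constant on each component of $S$. Its orthogonal complement is
\[
\NN^\perp=\{v\in X:\ a(v,\psi)=0\text{ for all }\psi\in\NN\}.
\]

\begin{lemma}\label{l:ode}
\textup{(i)} Every bounded linear functional on $X$ vanishing on $\NN$ equals $b(v,\cdot)$ for a unique $v\in\NN^\perp$, which depends continuously on the functional.

\textup{(ii)} Problem \eqref{e:int} has a unique solution $z\in L^2(0,T;X)$. It belongs to $\CC^\infty([0,T];X)$, satisfies $\gB z(0)=\gB z_0$, and
\begin{equation}\label{e:energy}
b(z(t),z(t))+2\int_0^ta(z,z)\di\tau=b(z_0,z_0).
\end{equation}
\end{lemma}

\begin{proof}
(i) Given $v\in\NN^\perp$, subtract from its trace the mean value on each component of $S$, and lift the result to $\widetilde v\in X$. The Poincar\'e inequality on $S$ gives $a(\widetilde v,\widetilde v)\le Cb(v,v)$. Since $\widetilde v-v\in\NN$, we have $a(v,v)\le a(\widetilde v,\widetilde v)$. Thus $b$ is an equivalent scalar product on $\NN^\perp$, and the Riesz theorem applies.

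(ii) By (i), there is a bounded operator $G$ on $\NN^\perp$ such that $b(Gv,\psi)=a(v,\psi)$ for all $\psi\in X$. Let $P$ be the orthogonal projection onto $\NN^\perp$. Then $z(t)=e^{-tG}Pz_0$ satisfies $z(0)-z_0\in\NN$ and $b(z_t,\psi)+a(z,\psi)=0$ for all $\psi\in X$. Integration in time gives \eqref{e:int}, and the choice $\psi=z(t)$ gives \eqref{e:energy}.

If $z$ is any solution with $z_0=0$, testing with $\psi\in\NN$ shows that $q=1*z$ takes values in $\NN^\perp$. Then \eqref{e:int} reads $q'+Gq=0$ with $q(0)=0$, so $z=0$.
\end{proof}

\subsection{Cell functions and averaged flux}
We now work in $X=\Xp$. If $p_j\in y_j+\Xp$ is harmonic in both phases, Green's formula gives
\begin{equation}\label{e:green}
a(p_j,\psi)=-\int_\Ga[\lambda\nabla_yp_j\cdot\nu]\,\psi\di\sigma,\qquad\psi\in\Xp,
\end{equation}
with normal derivatives taken in $H^{-1/2}(\Ga)$. By (G1) and the divergence theorem, the fields $(\nabla_yp_j)^{\rm int}$ and $e_j$ have zero flux through $\Ga_i$. The last condition in \eqref{e:chi0} therefore says that $[\lambda\nabla_yp_j\cdot\nu]$ has zero integral over each $\Ga_i$. Since $\NN$ contains all test functions supported away from $\Ga$, problem \eqref{e:chi0} is equivalent to
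\begin{equation}\label{e:chi0var}
b(p_j,\psi)=0\quad\text{for }\psi\in\Xp,\qquad a(p_j,\psi)=0\quad\text{for }\psi\in\NN .
\end{equation}
This system has exactly one solution. The first equation determines the component of $\chi_0^j$ in $\NN^\perp$, by Lemma \ref{l:ode}(i). The second determines its component in $\NN$, where $a$ is the scalar product.

By \eqref{e:green}, equation \eqref{e:vj} means $b(v_j,\cdot)=-a(p_j,\cdot)$. By \eqref{e:chi0var} and Lemma \ref{l:ode}(i), it has a solution, unique modulo $\NN$. Lemma \ref{l:ode}(ii) now provides $\chi_1^j$ and $W$. By linearity $W=\omega^j\partial_j\uz$, where $\omega^j(y,t)$ solves \eqref{e:cell} with datum $-\chi_0^j$. In view of \eqref{e:chi0var}, the integrated equations for $\chi_1^j$ and $\omega^j$ are
\begin{equation}\label{e:cellint}
L(\chi_1^j,\psi)=-a(p_j,\psi),\qquad L(\omega^j,\psi)=b(y_j,\psi),\qquad\psi\in\Xp .
\end{equation}

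Let $\xi\in L^2(0,T;\R^N)$ and $\eta\in\R^N$; they stand for the macroscopic gradient and the gradient of the initial datum at one point of $\Om$. Define the corrector and the local potential by
\[
w[\xi,\eta]=\chi_0^j\xi_j+\chi_1^j*\xi_j+\omega^j\eta_j,\qquad z=y\cdot\xi+w[\xi,\eta],
\]
and the corrected gradient, the time-integrated flux and its average by
\begin{gather*}
Z[\xi,\eta]=D_yz,\qquad
Q[\xi,\eta]=\big(\lambda\,(1*\nabla_yz),\ \alpha\gB_y(z-y\cdot\eta)\big),\\
J[\xi,\eta]=\int_YQ[\xi,\eta]\di\mu .
\end{gather*}
These maps are linear and bounded, with values in $L^2(0,T;\Xp)$ for $w$, in $L^2(0,T;L^2(\mu))$ for $Z$ and $Q$, and in $L^2(0,T;\R^N)$ for $J$. For $\phi\in\LH$ we apply them at a.e.\ $x$ and set
\[
Z_\phi=Z[\nabla\phi,\nabla\uz]\in\HH,\qquad J_\phi=J[\nabla\phi,\nabla\uz]\in L^2(\Om_T;\R^N).
\]

\begin{lemma}\label{l:flux}
\textup{(i)} $\int_YQ[\xi,\eta]\cdot D_y\psi\di\mu=0$ for all $\psi\in\Xp$.

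\textup{(ii)} A function $\phi\in\LH$ is a weak solution of \eqref{e:hom} if and only if $\Div J_\phi=0$ in $\Om_T$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $\psi\in\Xp$ or $\psi=y_h$. By definition, $\int_YQ\cdot D_y\psi\di\mu=L(z,\psi)-b(y\cdot\eta,\psi)$, which equals
\[
b(p_j,\psi)\,\xi_j+\big\{a(p_j,\psi)+L(\chi_1^j,\psi)\big\}*\xi_j+\big\{L(\omega^j,\psi)-b(y_j,\psi)\big\}\,\eta_j .
\]
For $\psi\in\Xp$ the three coefficients vanish, by \eqref{e:chi0var} and \eqref{e:cellint}. This proves (i).

For $\psi=y_h$ the expression is the $h$-th component of $J$, because the surface part of $Q$ is tangential. By \eqref{e:coeff}, the first coefficient is $C^0_{hj}$. The second has value $(\lambda_0I+A^0)_{hj}$ at $t=0$ and derivative $B^0_{hj}$. The third has value $-b(p_j,y_h)=-C^0_{hj}$ at $t=0$ and derivative $R_{hj}:=a(\omega^j,y_h)+b(\omega^j_t,y_h)$. Hence
\[
J_\phi=C^0\nabla(\phi-\uz)+1*\big((\lambda_0I+A^0)\nabla\phi+B^0*\nabla\phi+R\nabla\uz\big).
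\]
Since $F=\Div(R\nabla\uz)$, integration by parts turns \eqref{e:homweak}, written for $\phi$, into $\int_{\Om_T}J_\phi\cdot\nabla\Phi_t\di x\di t=0$. The functions $\Phi_t$ are dense in $\LH$, so (ii) follows.
\end{proof}

\section{Homogenization of the microscopic problem}\label{s:hom}

Applying (G3) to $\nabla v$, we find
\begin{equation}\label{e:data}
\limsup_{\eps\to0}b_\eps(v,v)\le\gamma\|\nabla v\|^2_{L^2(\Om)}\qquad\text{for all }v\in H^2(\Om).
\end{equation}
As $\uz\in\Xe$, Lemma \ref{l:ode} gives the unique solution $u_\eps$. By \eqref{e:energy} and \eqref{e:data}, for small $\eps$,
\begin{equation}\label{e:bound}
\|Du_\eps\|_{L^2(0,T;L^2(\mu_\eps))}\le\gamma .
\end{equation}
The next lemma allows us to replace an oscillating divergence-free flux by its average.

\begin{lemma}\label{l:divcurl}
Let $g\in L^2(\mu)$ be a periodic vector field with tangential surface part, such that $\int_Yg\cdot D_y\psi\di\mu=0$ for all $\psi\in\Xp$. Set $\overline g=\int_Yg\di\mu$ and let $\zeta\in\CC_c^\infty(\Om)$. Then, for $\eps<\eps_0(\zeta)$ and all $v\in\Xe$,
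\[
\Big|\int_\Om\zeta g^\eps\cdot Dv\di\mu_\eps-\int_\Om\zeta\,\overline g\cdot\nabla v\di x\Big|
\le\gamma(\zeta)\,\eps\,\|g\|_{L^2(\mu)}\|\nabla v\|_{L^2(\Om)} .
\]
\end{lemma}

\begin{proof}
Subtracting the constant $\overline g$ from the bulk part of $g$ preserves the hypotheses, so we may assume $\overline g=0$. By (G2), for small $\eps$ the geometry is exactly periodic in the union $U$ of the closed cells meeting the support of $\zeta$. Testing the hypothesis with the periodic function $\psi(y)=\sum_{k\in\ZZ^N}(\zeta v)(\eps k+\eps y)$ gives $\int_Ug^\eps\cdot D(\zeta v)\di\mu_\eps=0$. Hence, with $h=v\nabla\zeta$,
\[
\int_U\zeta g^\eps\cdot Dv\di\mu_\eps=-\int_Ug^\eps\cdot h\di\mu_\eps=-\int_Ug^\eps\cdot(h-\Me h)\di\mu_\eps ,
\]
where the last step uses that $g^\eps$ has zero integral on each cell. We conclude by \eqref{e:scale}, since $\|\nabla h\|_{L^2(\Om)}\le\gamma(\zeta)\|\nabla v\|_{L^2(\Om)}$.
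\end{proof}

For a pair $Z=(Z',Z'')\in\HH$, set
\[
\|Z\|_*^2=\int_{\Om_T}\Big(\int_Y|1*Z'|^2\di y+(T-t)\int_\Ga|Z''|^2\di\sigma\Big)\di x\di t .
\]
This is a norm on $\HH$, and $\|Z\|_*\le\gamma\|Z\|_\HH$. Let $c=\min(\li,\lo,\alpha)$.

\begin{prop}\label{p:key}
Assume that $u_\eps\rightharpoonup u$ in $\LH$ along a sequence $\eps\to0$. Then, along that sequence and for every $\phi\in\LH$,
\begin{equation}\label{e:key}
c\,\limsup_{\eps\to0}\|\Te(Du_\eps)-Z_\phi\|_*^2\le2\int_{\Om_T}(T-t)\,J_\phi\cdot\nabla(\phi-u)\di x\di t .
\end{equation}
\end{prop}

\begin{proof}
First let $\phi$ be a finite sum of products of a function in $\CC_c^\infty(\Om)$ and a function in $\CC([0,T])$, and let $\phi_0\in\CC_c^\infty(\Om)$. In this proof $w,Z,Q,J$ are evaluated at $[\nabla\phi,\nabla\phi_0]$. By linearity, $w$ is a finite sum $\sum_l\zeta_l(x)\,w[\xi^l,\eta^l](y,t)$, with $\zeta_l\in\CC_c^\infty(\Om)$ and $\xi^l$ continuous, and likewise for $Z,Q,J$. Writing $w^\eps=w(x,x/\eps,t)$, and so on, set
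\[
\phi_\eps=\phi+\eps w^\eps,\qquad r_\eps=\phi_\eps-u_\eps .
\]
For small $\eps$ we have $\phi_\eps\in\CC([0,T];\Xe)$. The product rule and \eqref{e:scale} give
\begin{equation}\label{e:grad}
D\phi_\eps=Z^\eps+O(\eps)\quad\text{in }L^2(\mu_\eps),\text{ uniformly in }t .
\end{equation}
Thus $r_\eps$ satisfies a bound of the form \eqref{e:bound}, and $r_\eps\rightharpoonup\phi-u$ in $\LH$. Moreover $\Te(D\phi_\eps)\to Z$ in $\HH$, because $\Te(\zeta g^\eps)=(\Te\zeta)\,g$ for periodic $g$, and $\Te\zeta\to\zeta$ uniformly for $\zeta\in\CC_c^\infty(\Om)$.

By \eqref{e:grad} and the definition of $Q$, and then by Lemmas \ref{l:flux}(i) and \ref{l:divcurl} applied to each term of $Q$, we have for all $v\in\Xe$, uniformly in $t$,
\begin{align*}
L_\eps(\phi_\eps,v)-b_\eps(\phi_0,v)
&=\int_\Om Q^\eps\cdot Dv\di\mu_\eps+O(\eps)\|Dv\|_{L^2(\mu_\eps)}\\
&=\int_\Om J\cdot\nabla v\di x+O(\eps)\|Dv\|_{L^2(\mu_\eps)} .
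\end{align*}
Subtract the equation $L_\eps(u_\eps,v)-b_\eps(\uz,v)=0$ and take $v=r_\eps(t)$. With $\rho=\phi_0-\uz$, this gives
\begin{multline*}
b_\eps(r_\eps,r_\eps)+\frac12\frac{\mathrm d}{\mathrm dt}a_\eps(1*r_\eps,1*r_\eps)\\
=\int_\Om J\cdot\nabla r_\eps\di x+b_\eps(\rho,r_\eps)+O(\eps)\|Dr_\eps\|_{L^2(\mu_\eps)} .
\end{multline*}
We use $2b_\eps(\rho,r_\eps)\le b_\eps(\rho,\rho)+b_\eps(r_\eps,r_\eps)$, multiply by $2(T-t)$ and integrate in time, to get
\begin{multline*}
\int_0^T\big((T-t)\,b_\eps(r_\eps,r_\eps)+a_\eps(1*r_\eps,1*r_\eps)\big)\di t\\
\le2\int_{\Om_T}(T-t)\,J\cdot\nabla r_\eps\di x\di t+\frac{T^2}2\,b_\eps(\rho,\rho)+O(\eps).
\end{multline*}
By \eqref{e:unf}, the left-hand side is at least $c\|\Te(Dr_\eps)\|_*^2$. Letting $\eps\to0$ and using \eqref{e:data}, we obtain
\begin{multline*}
c\,\limsup_{\eps\to0}\|\Te(Du_\eps)-Z\|_*^2\\
\le2\int_{\Om_T}(T-t)\,J\cdot\nabla(\phi-u)\di x\di t+\gamma\|\nabla(\phi_0-\uz)\|^2_{L^2(\Om)},
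\end{multline*}
with $\gamma$ independent of $\phi$ and $\phi_0$.

The function $Z\mapsto\limsup_\eps\|\Te(Du_\eps)-Z\|_*$ is finite and Lipschitz continuous on $\HH$. Hence both sides of the last inequality are continuous in $(\phi,\phi_0)\in\LH\times H^1_0(\Om)$, and by density it holds for all such pairs. The choice $\phi_0=\uz$ gives \eqref{e:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Existence and uniqueness of $u_\eps$ and of the cell functions were proved in Section \ref{s:cell}. By \eqref{e:bound}, every sequence $\eps\to0$ has a subsequence along which \eqref{e:c1} holds for some $u$. We apply \eqref{e:key} three times.

\smallskip
\emph{The corrector.} Take $\phi=u$. Then
\begin{equation}\label{e:strong}
\|\Te(Du_\eps)-Z_u\|_*\to0 .
\end{equation}
The sequence $\Te(Du_\eps)$ is bounded in $\HH$, and the continuous norm $\|\cdot\|_*$ is weakly lower semicontinuous. So $Z_u$ is its only weak cluster point, and $\Te(Du_\eps)\rightharpoonup Z_u$ in $\HH$. The bulk and surface parts of this statement are \eqref{e:c3} and \eqref{e:c4}, with $w=w[\nabla u,\nabla\uz]\in L^2(\Om_T;\Xp)$, which is the function \eqref{e:corr}.

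\smallskip
\emph{The equation.} Take $\phi=u+\delta v$, with $\delta>0$ and $v\in\LH$. The right-hand side of \eqref{e:key} is nonnegative. Dividing by $\delta$ and letting $\delta\to0$, we get
\[
\int_{\Om_T}(T-t)\,J_u\cdot\nabla v\di x\di t\ge0 .
\]
The same holds for $-v$, so $\Div J_u=0$. By Lemma \ref{l:flux}(ii), $u$ is a weak solution of \eqref{e:hom}.

\smallskip
\emph{Uniqueness.} Take for $\phi$ any weak solution of \eqref{e:hom}. Then $\Div J_\phi=0$, so the right-hand side of \eqref{e:key} vanishes. Together with \eqref{e:strong}, this gives $Z_\phi=Z_u$. Integrating the bulk parts over $Y$, we obtain $\nabla\phi=\nabla u$ by periodicity, that is, $\phi=u$. In particular $u$ does not depend on the subsequence, and the whole family converges.

\smallskip
It remains to check \eqref{e:c2}. By the Poincar\'e inequality in each cell and \eqref{e:bound}, both $u_\eps$ and $\Te u_\eps$ differ from $\Me u_\eps$ by $O(\eps)$ in $L^2(\widehat\Om_\eps\times(0,T)\times Y)$. Since $|\Om\setminus\widehat\Om_\eps|\to0$, \eqref{e:c2} follows from \eqref{e:c1}.
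\end{proof}

\begin{remark}
The convergence \eqref{e:c4} is in fact strong. To see this, apply \eqref{e:strong} on the interval $(0,2T)$ and note that the weight $2T-t$ is at least $T$ on $(0,T)$.
\end{remark}

\begin{remark}
The two-scale problem of \cite[Theorem 4.4]{AAGT} was not used, but $(u,w)$ does solve it. After integration in time, its microscopic equation is Lemma \ref{l:flux}(i) for $Q[\nabla u,\nabla\uz]$, and its macroscopic equation is $\Div J_u=0$.
\end{remark}

\end{document}
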